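\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}

\begin{document}

\title{Large complete multipartite subgraphs of the coprime graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of magnitude in a problem of Erd\H{o}s and S\'{a}rk\"{o}zy on the coprime graph.

Let $\ell_2(n)$ be the largest $\ell$ with the following property: if a subset of $\{1,\ldots,n\}$ outnumbers the multiples of $2$ or $3$, then its coprime graph contains a complete tripartite graph with parts of size $1,\ell,\ell$. S\'{a}rk\"{o}zy proved in 1999 that $\ell_2(n)\geq(\ln n)^{1-o(1)}$. We show that
\[
\ell_2(n)=\Theta\left(\frac{n\,2^{\kappa\sqrt{\ln\ln n}}}{(\ln n)^{\ln 2}\sqrt{\ln\ln n}}\right),
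\]
where $\kappa=0.4307\ldots$ is the $2/3$-quantile of the standard normal law. We also find the sharp power of $\ln n$ for every number of parts, and prove a corresponding stability theorem.\medskip

\textbf{Keywords: }\textit{coprime graph, complete multipartite subgraph, stability; Ahlswede--Khachatrian theorem}
\end{abstract}

The \emph{coprime graph} $G(A)$ of a set $A\subset[n]=\{1,\ldots,n\}$ has vertex set $A$, two distinct integers being adjacent when they are coprime. Denote by $p_1<p_2<\cdots$ the primes, and by $E_r=E_r(n)$ the set of integers in $[n]$ divisible by at least one of $p_1,\ldots,p_r$. The graph $G(E_r)$ is $r$-partite, and Erd\H{o}s conjectured that every larger set spans a clique of order $r+1$. Ahlswede and Khachatrian found exceptions \cite{AhKh94}, and then proved in \cite{AhKh95} that the conjecture is eventually true:\medskip

\emph{If $n$ is large in terms of $r$, then every $A\subset[n]$ with $|A|>|E_r|$ contains $r+1$ pairwise coprime integers.}\medskip

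The same hypothesis forces much more than a clique. For $r=2$, Erd\H{o}s and S\'{a}rk\"{o}zy \cite{ErSa97} obtained odd cycles of all lengths up to $cn$, and they raised the question of complete tripartite subgraphs; see also \cite[Problem 883]{Blo}. As usual, $K_k(s_1,\ldots,s_k)$ is the complete $k$-partite graph whose parts have the indicated sizes. Define $\ell_r(n)$ as the largest $\ell$ such that
\[
K_{r+1}(1,\ell,\ldots,\ell)\subset G(A)\quad\text{whenever }A\subset[n]\text{ and }|A|>|E_r|.
\]
The first part cannot be enlarged, since $A$ may consist of $E_r$ and one more integer.

S\'{a}rk\"{o}zy \cite{Sar99} proved that $\ell_2(n)$ tends to infinity, with a lower bound of the form $(\ln n)^{1-o(1)}$. This left open the true size of $\ell_2(n)$, and we know of no later improvement. We find it up to a constant factor. Let $\Phi$ be the standard normal distribution function, and define $\kappa=0.4307\ldots$ by $\Phi(\kappa)=2/3$.

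\begin{theorem}
\label{th1}There are constants $c,C>0$ such that, for all large $n$,
\[
c\,\frac{n\,2^{\kappa\sqrt{\ln\ln n}}}{(\ln n)^{\ln 2}\sqrt{\ln\ln n}}\leq\ell_2(n)\leq C\,\frac{n\,2^{\kappa\sqrt{\ln\ln n}}}{(\ln n)^{\ln 2}\sqrt{\ln\ln n}}.
\]
\end{theorem}

For general $r$ we determine the power of $\ln n$.

\begin{theorem}
\label{th2}For every fixed $r\geq2$,
\[
\ell_r(n)=\frac{n}{(\ln n)^{\ln r}}\,e^{O(\sqrt{\ln\ln n})}.
\]
\end{theorem}

If $A$ is not close to $E_r$, then all $r+1$ parts can be large.

\begin{theorem}
\label{th3}Let $r\geq2$ and $0<\varepsilon<1$. There is $D=D(r,\varepsilon)$ such that, for large $n$, at least one of the following holds for each $A\subset[n]$ with $|A|\geq|E_r|-\varepsilon n$:

(a) $K_{r+1}(\ell,\ldots,\ell)\subset G(A)$ for some $\ell\geq n(\ln n)^{-\ln(r+1)}e^{-D\sqrt{\ln\ln n}}$;

(b) $|A\triangle E_r|\leq7p_{r+1}\varepsilon n$.
\end{theorem}

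\subsubsection*{Remarks}

\begin{itemize}
\item[-] The upper bound in Theorem \ref{th1} comes from the two thirds of $[n]$ having the most prime factors, which explains the constant $\kappa$. Sets close to $E_2$ are not extremal: by Lemma \ref{near} they contain larger tripartite graphs.

\item[-] Theorem \ref{th2} contains the theorem of Ahlswede and Khachatrian quoted above, and its proof does not use that theorem.

\item[-] Theorem \ref{th3} is an arithmetic counterpart of the Erd\H{o}s--Simonovits stability theorem \cite{Sim68}. For small $\varepsilon$, the bound in \emph{(a)} is sharp apart from the value of $D$. To see this, apply Lemma \ref{upper} with $k=r+1$ to a set of density close to $1$.

\item[-] Zhang and Li \cite[Chapter 4]{ZhLi26} study complete multipartite subgraphs of the coprime graph of a whole interval, by allocating the primes to the parts. We also allocate primes, but the allocation has to be adapted to an arbitrary set $A$.
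\end{itemize}

\bigskip

Throughout, $n$ is large and $p$ denotes a prime. Implied constants may depend on parameters declared fixed, such as $r$ and $\varepsilon$, but never on $n$ or $A$. We set $L=\ln\ln n$ and $y=L^5$, and call a prime \emph{small} if it is at most $y$ and \emph{large} otherwise. A \emph{type} is a set of small primes, and the type of an integer is the set of its small prime factors. In a list of pairwise disjoint types, the empty type may be repeated. We use:

- $\varphi$ for Euler's function;

- $\omega(a)$ and $\omega^*(a)$ for the numbers of distinct prime factors and of distinct large prime factors of $a$;

- $V$ for $\prod_{p\leq y}(1-1/p)$, and $h$ for $\sum_{p\leq y}1/p$;

- $\rho_a$ for the product of $1-1/p$ over the large prime factors of $a$;

- $N_S$ for the set of integers in $[n]$ of type $S$;

- $N_{S,a}$ for the set of members of $N_S$ sharing no large prime factor with $a$;

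- $\mu(S)$ for $V\prod_{p\in S}(p-1)^{-1}$.\bigskip

Thus $\mu$ is the law of the random type containing each small prime $p$ independently with probability $1/p$. By Mertens' estimates, $V\asymp1/\ln L$ and $h=-\ln V+O(1)$. We shall also need the standard bounds $\varphi(q)/q\gg1/L$ for $q\leq n^2$, and $\sum_{a\leq n}(a/\varphi(a))^2\ll n$; see \cite[Chapter 2]{MoVa07}.

Call a type $S$ \emph{short} if $|S|\leq\ln L$. Then
\begin{equation}
\mu(S)\geq Vy^{-\ln L}\geq e^{-6\ln^2L}\quad\text{for every short }S.\label{short1}
\end{equation}
Suppose that a random type $S$ contains the small primes independently, each $p$ with probability at most $1/p$, with at most two exceptions. Then $\mathbb{E}e^{|S|}\leq e^{2+2h}$, and so
\begin{equation}
\mathbb{P}(S\text{ is not short})\ll(\ln L)^2/L.\label{short2}
\end{equation}

We rely on two analytic results. The first is Selberg's formula, with the dependence on $M$ made explicit by scaling. The second is Esseen's inequality.

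\begin{fact}
[\cite{MoVa07}, Theorem 7.18]\label{Sel}Let $|z|\leq1$, and let $F(s)=\sum b(m)m^{-s}$ satisfy $\sum|b(m)|(\ln3m)^3/m\leq M$. If $\zeta(s)^zF(s)=\sum a(m)m^{-s}$, then for $x\geq2$,
\[
\sum_{m\leq x}a(m)=\frac{F(1)}{\Gamma(z)}x(\ln x)^{z-1}+O\left(Mx(\ln x)^{\operatorname{Re}z-2}\right),
\]
with an absolute implied constant.$\hfill\square$
\end{fact}

\begin{fact}
[\cite{Fel71}, Section XVI.3]\label{Ess}If a bounded random variable $X$ has characteristic function $f$, then for every $T>0$,
\[
\sup_u|\mathbb{P}(X\leq u)-\Phi(u)|\ll\frac1T+\int_{-T}^{T}\frac{|f(v)-e^{-v^2/2}|}{|v|}\,dv,
\]
with an absolute implied constant.$\hfill\square$
\end{fact}

\subsubsection*{Supporting lemmas}

The first lemma is the R\'{e}nyi--Tur\'{a}n form \cite{ReTu58} of the Erd\H{o}s--Kac theorem, with a coprimality condition added. We go through the usual argument to check the uniformity in $q$.

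\begin{lemma}
\label{EK}Let $1\leq q\leq n^2$, $\sqrt n\leq x\leq n$, and $\rho=\varphi(q)/q$. There are $(1+O(n^{-1/3}))\rho x$ positive integers $m\leq x$ coprime to $q$. Uniformly in $q$, $x$ and real $u$, the proportion of them with $\omega(m)\leq L+\ln\rho+u\sqrt L$ is $\Phi(u)+O(L^{-1/2})$.
\end{lemma}

\begin{proof}
The first assertion follows by inclusion-exclusion, as $2^{\omega(q)}=n^{o(1)}$ and $\rho\gg1/L$. For $z=e^{it}$ with $|t|\leq1$, we have $\sum_{(m,q)=1}z^{\omega(m)}m^{-s}=\zeta(s)^zF(s)$, where
\[
F(s)=\sum b(m)m^{-s}=\prod_{p\mid q}(1-p^{-s})^z\prod_{p\nmid q}\left(1+\frac{z}{p^s-1}\right)(1-p^{-s})^z.
\]
Put $\sigma=1-1/L$. The factors with $p\nmid q$ have no term in $p^{-s}$. Separating the primes at $\ln n$ gives $\sum_{p\mid q}p^{-\sigma}\leq e\ln L+O(1)$. Hence
\[
\sum|b(m)|m^{-\sigma}\ll\prod_{p\mid q}(1-p^{-\sigma})^{-1}\ll L^3.
\]
Since $(\ln3m)^3\ll L^3m^{1/L}$, Fact \ref{Sel} applies with $M\ll L^6$.

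At $s=1$, the product over $p\nmid q$ is an entire function of $z$, equal to $1$ at $z=1$ and bounded on $|z|\leq2$ uniformly in $q$. So $F(1)/\Gamma(z)=\rho^z(1+O(|t|))$. Let $m$ be uniformly distributed on the integers in question, and set $\lambda=\ln(\rho\ln x)$. We obtain
\[
\mathbb{E}e^{it\omega(m)}=e^{\lambda(e^{it}-1)}(1+O(|t|))+O(e^{-L/2}).
\]
Therefore the characteristic function $f$ of $X=(\omega(m)-\lambda)/\sqrt\lambda$ satisfies
\[
|f(v)-e^{-v^2/2}|\ll\lambda^{-1/2}(|v|+|v|^3)e^{-v^2/3}+e^{-L/2}\qquad(|v|\leq\sqrt\lambda).
\]
For $|v|\leq(\ln n)^{-2}$ use instead the bound $O(|v|\ln n)$, which follows from $|X|\ll\ln n$. Fact \ref{Ess} with $T=\sqrt\lambda$ gives $\mathbb{P}(X\leq u)=\Phi(u)+O(\lambda^{-1/2})$. Finally, $\lambda=L+\ln\rho+O(1)=L+O(\ln L)$, so changing to the stated normalization costs $O(L^{-1/2})$.
\end{proof}

\begin{lemma}
\label{types}Uniformly for all types $S$ and all $a\in[n]$,
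\[
|N_{S,a}|=(1+O(n^{-1/5}))\mu(S)\rho_an,
\]
and the proportion of $b\in N_{S,a}$ with $\omega^*(b)\leq L-h+\ln\rho_a+u\sqrt L$ is $\Phi(u)+O(L^{-1/2})$. In particular, this applies to $N_S=N_{S,1}$.
\end{lemma}

\begin{proof}
Set $q=a\prod_{p\leq y}p\leq n^2$, so that $\varphi(q)/q=V\rho_a$. The members of $N_{S,a}$ are the products $b=dm$ in which the set of prime factors of $d$ is $S$, and $m\leq n/d$ is coprime to $q$. Here $\omega^*(b)=\omega(m)$ and $\sum_d1/d=\mu(S)/V$. The terms with $d>\sqrt n$ are negligible, because $\mu(S)\rho_a=n^{-o(1)}$, while
\[
\sum_{d>\sqrt n}1/d\leq n^{-1/4}\prod_{p\leq y}(1-p^{-1/2})^{-1}=n^{-1/4+o(1)}.
\]
For each remaining $d$, apply Lemma \ref{EK} with $x=n/d$.
\end{proof}

All our upper bounds come from the next lemma, which uses the counting argument of Hardy and Ramanujan \cite{HaRa17}.

\begin{lemma}
\label{upper}Fix $k\geq2$ and $C>0$. Let $|K-L|\leq C\sqrt L$ and $A=\{a\in[n]:\omega(a)\geq K\}$. If $K_k(\ell,\ldots,\ell)\subset G(A)$, then $\ell\ll nk^{-K}/\sqrt L$.
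\end{lemma}

\begin{proof}
We may take $K$ to be an integer. Different parts use disjoint sets of primes, so one part uses a set $P$ with $H=\sum_{p\in P}1/(p-1)\leq L/k+O(1)$. Let $M_j$ count the integers $a\in(\sqrt n,n]$ with $\omega(a)=j$ and all prime factors in $P$. Write $\ln a$ as the sum of $\ln p^\nu$ over the prime powers exactly dividing $a$. This gives
\[
\frac{\ln n}{2}M_j\leq\sum_d\sum_{p^\nu\leq n/d}\ln p^\nu\ll n\sum_d\frac1d\leq n\frac{H^{j-1}}{(j-1)!},
\]
where $d$ runs over the integers with exactly $j-1$ distinct prime factors, all in $P$. For $j\geq K$ these bounds decrease geometrically. By Stirling's formula,
\[
\ell-\sqrt n\leq\sum_{j\geq K}M_j\ll ne^{-L}\frac{H^{K-1}}{(K-1)!}\ll nk^{-K}e^{-L}\frac{L^{K-1}}{(K-1)!}\ll\frac{nk^{-K}}{\sqrt L}.
\]
The term $\sqrt n$ is of smaller order than the right side.
\end{proof}

In the other direction, once the small primes are separated, the large ones can be distributed at random.

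\begin{lemma}
\label{split}Fix $k\geq2$, and let $\tau_1,\ldots,\tau_k\geq1/(2k)$ have sum $1$. Let $\mathcal{S}_1,\ldots,\mathcal{S}_k$ be nonempty families of types such that types taken from different families are disjoint. For each $S$ in these families, let $B_S\subset N_S$ and a real $j_S\leq2L$ satisfy
\[
|B_S|\geq L^{-2}\mu(S)n,\qquad\omega^*(b)\leq j_S\ \text{ for all }b\in B_S.
\]
Then $G([n])$ contains a complete $k$-partite graph with parts $A_i\subset\bigcup_{S\in\mathcal{S}_i}B_S$ such that
\[
|A_i|\geq\frac13\sum_{S\in\mathcal{S}_i}|B_S|\,\tau_i^{j_S}\qquad(1\leq i\leq k).
\]
\end{lemma}

\begin{proof}
Color the large primes independently, using color $i$ with probability $\tau_i$. Let $A_i$ consist of those $b\in\bigcup_{S\in\mathcal{S}_i}B_S$ whose large prime factors all have color $i$. Integers taken from different sets $A_i$ are coprime. Put
\[
Y_i=\sum_{S\in\mathcal{S}_i}\ \sum_{b\in B_S\cap A_i}\tau_i^{\,j_S-\omega^*(b)}.
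\]
Then $|A_i|\geq Y_i$ and $\mathbb{E}Y_i=\sum_{S\in\mathcal{S}_i}|B_S|\tau_i^{j_S}\geq n^{1-o(1)}$.

Let $d$ run over the squarefree integers greater than $1$ with no small prime factor. The contributions of $b\in B_S$ and $b'\in B_T$ to $Y_i$ have covariance
\[
\tau_i^{\,j_S+j_T}\left(\tau_i^{-\omega^*(\gcd(b,b'))}-1\right)\leq\tau_i^{\,j_S+j_T}\sum_{d\mid b,\ d\mid b'}(2k)^{\omega(d)}.
\]
Moreover,
\begin{equation}
|\{b\in N_S:d\mid b\}|\leq\frac{n}{d\prod_{p\in S}p}\leq\frac{\mu(S)n}{Vd},\label{mult}
\end{equation}
and this is at most $L^2|B_S|/(Vd)$. Consequently,
\[
\frac{\operatorname{Var}Y_i}{(\mathbb{E}Y_i)^2}\leq\frac{L^4}{V^2}\sum_d\frac{(2k)^{\omega(d)}}{d^2}=\frac{L^4}{V^2}\left(\prod_{p>y}\left(1+\frac{2k}{p^2}\right)-1\right)\ll\frac{L^4}{V^2y}=o(1).
\]
By Chebyshev's inequality, some coloring gives $Y_i\geq\mathbb{E}Y_i/2$ for all $i$. Discarding the integer $1$ makes the sets $A_i$ disjoint, and the lemma follows.
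\end{proof}

The following construction will be used several times. To \emph{scatter} a set of primes among $k$ sets is to put each prime $p$, independently of the others, into at most one of the sets, choosing each set with probability $1/p$. This is possible when all the primes are at least $k$.

The next lemma is a stability form of the density bound of Ahlswede and Khachatrian. Its proof applies K\"{o}nig's theorem to a random system of disjoint sets, a device used by Frankl \cite{Fra13} for the Erd\H{o}s matching problem.

\begin{lemma}
\label{stab}Fix $r\geq2$ and $\varepsilon>0$. Let $\mathcal{F}$ be a family of types with no $r+1$ pairwise disjoint members. If $A\subset[n]$, $|A|\geq|E_r|-\varepsilon n$, and at most $\varepsilon n$ members of $A$ have type outside $\mathcal{F}$, then $|A\triangle E_r|\leq7p_{r+1}\varepsilon n$.
\end{lemma}

\begin{proof}
Set $m=p_{r+1}$, and let $\mathcal{E}$ be the family of types meeting $\{p_1,\ldots,p_r\}$. We first prove that
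\begin{equation}
\mu(\mathcal{F}\setminus\mathcal{E})\leq(1-1/m)\,\mu(\mathcal{E}\setminus\mathcal{F}).\label{lin}
\end{equation}
Scatter the small primes $p\geq m$ among $T_1,\ldots,T_m$. Let $t$ be the number of indices $j$ with $T_j\in\mathcal{F}$. Let $w$ be the sum of $1/(p_i-1)$ over all $(i,j)\in[r]\times[m]$ with $T_j\cup\{p_i\}\notin\mathcal{F}$. With $W=\prod_{i\leq r}(1-1/p_i)$, we have
\[
\mu(\mathcal{F}\setminus\mathcal{E})=\frac Wm\,\mathbb{E}t,\qquad\mu(\mathcal{E}\setminus\mathcal{F})\geq\frac Wm\,\mathbb{E}w.
\]
So it suffices to show that $t\leq(1-1/m)w$ in every outcome.

We may assume that $1\leq t\leq r$. Form a bipartite graph between $[r]$ and the $m-t$ indices $j$ with $T_j\notin\mathcal{F}$, joining $i$ to $j$ if $T_j\cup\{p_i\}\in\mathcal{F}$. A matching of size $r+1-t$ would give $r+1$ pairwise disjoint members of $\mathcal{F}$. Hence there is a vertex cover of size at most $r-t$. Say it misses $s$ vertices of $[r]$. Then $s\geq t$, and the cover has at most $s-t$ vertices on the other side, so it misses at least $m-s$ vertices there.

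Any $s$ distinct primes below $m$ have sum at most $\sum_{i=1}^s(m-2i)+1\leq s(m-s)$. Thus the mean of $p_i-1$ over the uncovered $i$ is at most $m-s-1$. No two uncovered vertices are adjacent, so by convexity
\[
w\geq\frac{(m-s)s}{m-s-1}\geq\frac{m}{m-1}\,t,
\]
which proves (\ref{lin}).

Now let $F=\bigcup_{S\in\mathcal{F}}N_S$. Then $|F|\geq|E_r|-2\varepsilon n$, and by (\ref{lin}) and Lemma \ref{types},
\[
|E_r\setminus F|-2\varepsilon n\leq|F\setminus E_r|\leq(1-1/m)|E_r\setminus F|+\varepsilon n.
\]
It follows that $|E_r\setminus F|$ and $|F\setminus E_r|$ are at most $3m\varepsilon n$. Hence $|A\setminus E_r|\leq(3m+1)\varepsilon n$ and $|E_r\setminus A|\leq(3m+2)\varepsilon n$, and these add up to at most $7m\varepsilon n$.
\end{proof}

For sets close to $E_r$ we follow \cite{ErSa97} in choosing a vertex $a\notin E_r$ with $\varphi(a)/a$ not too small.

\begin{lemma}
\label{near}For every $r\geq2$ there is $\delta\in(0,1)$ such that, if $A\subset[n]$, $|A|>|E_r|$, and $|A\triangle E_r|\leq\delta n$, then $K_{r+1}(1,\ell,\ldots,\ell)\subset G(A)$ for some $\ell\geq nr^{-L+\sqrt L/2}$.
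\end{lemma}

\begin{proof}
Put $s=|A\setminus E_r|$, so that $|E_r\setminus A|<s\leq\delta n$. Since $\sum_{a\leq n}(a/\varphi(a))^2\ll n$, some $a\in A\setminus E_r$ has $\varphi(a)/a\gg\sqrt{s/n}$.

Define random pairwise disjoint types $S_1,\ldots,S_r$ by putting $p_i$ into $S_i$ and scattering the small primes $p>p_r$ that do not divide $a$. If $S$ is a possible value of $S_i$, then $N_{S,a}$ lies in $E_r$, its members are coprime to $a$, and Lemma \ref{types} gives
\[
|N_{S,a}|\gg\mathbb{P}(S_i=S)\,\frac{\varphi(a)}{a}\,n.
\]
Therefore, with implied constants depending only on $r$,
\[
\mathbb{E}\frac{|N_{S_i,a}\setminus A|}{|N_{S_i,a}|}\ll\frac{a}{\varphi(a)}\cdot\frac{|E_r\setminus A|}{n}\ll\sqrt\delta.
\]
If $\delta$ is small, Markov's inequality and (\ref{short2}) yield an outcome in which every $S_i$ is short and $A$ contains at least $9/10$ of every $N_{S_i,a}$.

Let $B_{S_i}$ be the set of $b\in A\cap N_{S_i,a}$ with $\omega^*(b)\leq L-\frac34\sqrt L$. As $\Phi(-3/4)>1/5$, Lemma \ref{types} gives
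\[
|B_{S_i}|\geq|N_{S_i,a}|/10\gg\mu(S_i)n/L.
\]
Apply Lemma \ref{split} with $\mathcal{S}_i=\{S_i\}$ and $\tau_i=1/r$. By (\ref{short1}), the parts have size at least
\[
ne^{-7\ln^2L}\,r^{-L+3\sqrt L/4}\geq nr^{-L+\sqrt L/2},
\]
and $a$ is adjacent to all their vertices.
\end{proof}

\subsubsection*{Proofs of the theorems}

Given $A\subset[n]$, write $\theta_S=|N_S\setminus A|/|N_S|$. Call a type $R$ \emph{present} if $\theta_R\leq1-L^{-1/2}$, and \emph{absent} otherwise. If $R$ is present, then there is $a\in A\cap N_R$ such that
\begin{equation}
a>1\quad\text{and}\quad|N_S\setminus N_{S,a}|\leq|N_S|/L\ \text{ for every type }S.\label{apex}
\end{equation}
Indeed, by (\ref{mult}),
\[
\sum_{a\in N_R}(1-\rho_a)\leq\sum_{a\in N_R}\ \sum_{p\mid a,\ p>y}\frac1p\ll\frac{\mu(R)n}{Vy}.
\]
So some $a>1$ in $A\cap N_R$ has $\rho_a\geq1-L^{-4}$, and Lemma \ref{types} gives (\ref{apex}).\bigskip

\begin{proof}[Proof of Theorem \ref{th1}]
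Set $K=L-\kappa\sqrt L$ and $\ell_0=n2^{-K}/\sqrt L$. We have to show that $\ell_2(n)\asymp\ell_0$.

If $C$ is a large constant, then by Lemma \ref{EK} at least $(2/3+L^{-1/2})n$ integers $a\in[n]$ have $\omega(a)\geq K-C$. This exceeds $|E_2|=2n/3+O(1)$, so Lemma \ref{upper} gives $\ell_2(n)\ll\ell_0$.

For the lower bound, let $|A|>|E_2|$. By Lemma \ref{types},
\begin{equation}
\sum_S\mu(S)\theta_S\leq1/3+O(n^{-1/5}).\label{mean}
\end{equation}
Put $\gamma=\Phi'(\kappa)\approx0.3636$, and let
\[
\psi(\theta)=-\kappa+(\theta-1/3)/\gamma
\]
be the tangent to $\Phi^{-1}$ at $1/3$. The difference $\Phi^{-1}-\psi$ increases on $(0,1/3)$, decreases on $(1/3,2/3)$, and increases on $(2/3,1)$. It vanishes at $1/3$, and $\Phi^{-1}(3/4)<0.68<0.71<\psi(3/4)$. Hence
\begin{equation}
\Phi(\psi(\theta))\geq\theta\qquad(0\leq\theta\leq3/4).\label{tan}
\end{equation}

Call $S$ \emph{dense} if $\theta_S\leq3/4$. For every type $S$, set
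\begin{align*}
j_S&=L-h+\psi(\theta_S)\sqrt L+C_0,\\
w_S&=2^{K-|S|-j_S}=2^{\,h-|S|-C_0-(\theta_S-1/3)\sqrt L/\gamma}.
\end{align*}
Here $C_0>0$ is an absolute constant, chosen so that for every dense $S$ the proportion of $b\in N_S$ with $\omega^*(b)\leq j_S$ is at least $\theta_S+3L^{-1/2}$. Such a choice is possible by Lemma \ref{types} and (\ref{tan}), since $\psi$ is bounded on $[0,1]$. For a present type $R$, define
\[
\Sigma_R=\sum\mu(S)\mu(T)w_Sw_T,
\]
summing over the ordered pairs of dense types $S,T$ for which $R,S,T$ are pairwise disjoint.\medskip

\textbf{Claim.} \emph{Fix $c>0$. If $\Sigma_R\geq c$ for some present $R$, then $K_3(1,\ell,\ell)\subset G(A)$ for some $\ell\gg\ell_0$.}\medskip

Choose $a\in A\cap N_R$ as in (\ref{apex}). For dense $S$, let
\[
B_S=\{b\in A\cap N_{S,a}:\omega^*(b)\leq j_S\}.
\]
Then $|B_S|\geq(3L^{-1/2}-L^{-1})|N_S|\geq\mu(S)n/\sqrt L$.

Split the small primes into two classes $P_1,P_2$ uniformly at random. Let $\mathcal{S}_i$ be the family of dense types contained in $P_i\setminus R$, and put $\beta_i=\sum_{S\in\mathcal{S}_i}\mu(S)2^{K-j_S}$. Disjoint types $S,T$ satisfy $S\subset P_1$ and $T\subset P_2$ with probability $2^{-|S|-|T|}$. Thus $\mathbb{E}\beta_1\beta_2=\Sigma_R$, and we may fix a splitting with $\beta_1\beta_2\geq c$.

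We balance the two sides by biasing the large primes. Since $j_S=K+O(\sqrt L)$, both $\beta_1$ and $\beta_2$ are at most $e^{O(\sqrt L)}$. As their product is at least $c$,
\[
v=\frac{\ln(\beta_2/\beta_1)}{2L}=O(L^{-1/2}),\qquad\text{and so}\qquad(1\pm v)^{j_S}=e^{\pm vL+O(1)}.
\]
Lemma \ref{split}, with $\tau_1=(1+v)/2$ and $\tau_2=(1-v)/2$, gives a complete bipartite subgraph of $G(A)$ with
\[
|A_1|\gg\ell_0\beta_1e^{vL}=\ell_0\sqrt{\beta_1\beta_2},\qquad|A_2|\gg\ell_0\beta_2e^{-vL}=\ell_0\sqrt{\beta_1\beta_2}.
\]
All its vertices are coprime to $a$, and hence distinct from $a$. The Claim is proved.\medskip

\emph{Case 1: the empty type is present.} Scatter all small primes among two sets $S,T$. Each of $S$ and $T$ has law $\mu$. Since $1-2/p\leq(1-1/p)^2$, the probability of an outcome $(S,T)$ is at most
\[
\mu(S)\mu(T)\prod_{p\in S\cup T}(1-1/p)^{-1}.
\]
So, setting $Z=w_Sw_T\prod_{p\in S\cup T}(1-1/p)$, we have
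\[
\Sigma_\varnothing\geq\mathbb{E}\left(Z\cdot\mathbf{1}_{\{S\text{ and }T\text{ are dense}\}}\right).
\]
By (\ref{mean}) and $\mathbb{E}|S|=\mathbb{E}|T|=h$,
\[
\mathbb{E}\ln Z\geq-2C_0\ln2-\sum_p\frac{2}{p(p-1)}-o(1).
\]
Jensen's inequality now gives $\mathbb{E}Z\gg1$. If $S$ or $T$ is not dense, then $\theta_S+\theta_T-2/3>1/12$, and
\[
Z\leq2^{\,2h-\sqrt L/(12\gamma)}=o(1).
\]
Therefore $\Sigma_\varnothing\gg1$, and the Claim applies.\medskip

\emph{Case 2: the empty type is absent.} By the Claim, we may suppose that $\Sigma_R<1$ for every present $R$. We shall deduce that $A$ is close to $E_2$.

Put $\eta=L^{-1/3}$. Whenever $R,S,T$ are pairwise disjoint, $R$ is present, and $S,T$ are short, we have
\begin{equation}
\theta_S+\theta_T\geq2/3-\eta.\label{pair}
\end{equation}
For otherwise $S$ and $T$ are dense, and by (\ref{short1}) their term in $\Sigma_R$ is at least $e^{-O(\ln^2L)}2^{\eta\sqrt L/\gamma}>1$.

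We average (\ref{pair}) over six random types $S_1,\ldots,S_6$, modeled on a block of six consecutive integers. Their intersections with $\{2,3\}$ are, in order,
\[
\varnothing,\quad\varnothing,\quad\{3\},\quad\{2\},\quad\{2\},\quad\{2,3\}.
\]
The prime $5$ has five equally likely destinations: $S_1$, $S_2$, $S_3$, $S_6$, or both $S_4$ and $S_5$. Independently, the small primes $p\geq7$ are scattered among the six sets. The average of the laws of $S_1,\ldots,S_6$ is $\mu$. Also, each of the following triples indexes pairwise disjoint types:
\[
\{1,2,i\}\ \ (3\leq i\leq6),\qquad\{i,3,j\}\ \ (i\in\{1,2\},\ j\in\{4,5\}).
\]

Write $\xi_S=\min(\theta_S,1-\theta_S)$, and let $I$ be the indicator of the event that some $S_i$ is absent. We show that, if all six types are short, then
\begin{equation}
\sum_{i=1}^6\theta_{S_i}\geq2-4\eta+\frac I9\sum_{i=1}^6\xi_{S_i}.\label{six}
\end{equation}
If no type is absent, apply (\ref{pair}) to the index pairs $\{1,6\}$, $\{2,4\}$, $\{3,5\}$.

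Suppose that $S_i$ is absent for exactly one $i$. By symmetry we may take $i\in\{1,3,4,6\}$. Apply (\ref{pair}) to the pairs
\[
\begin{array}{ll}
\{2,4\}\text{ and }\{3,5\}&\text{if }i=1;\\
\{1,4\}\text{ and }\{2,5\}&\text{if }i=3\text{ or }i=6;\\
\{1,6\}\text{ and }\{2,3\}&\text{if }i=4.
\end{array}
\]
Each of these pairs lies in a listed triple avoiding $i$. So the left side of (\ref{six}) is at least $7/3-3\eta$, which suffices because $\xi_S\leq1/2$ for every $S$.

Finally, suppose that at least two of the six types are absent. Use $\theta_S\geq1-2\eta+\xi_S$ for two absent types and $\theta_S\geq\xi_S$ for the other four. This completes the proof of (\ref{six}).

Take expectations in (\ref{six}), using (\ref{short2}) and (\ref{mean}). As $S_1=\varnothing$ implies $I=1$, we get
\[
\mathbb{E}\Big(\mathbf{1}_{\{S_1=\varnothing\}}\sum_{i=1}^6\xi_{S_i}\Big)\ll\eta.
\]
For any type $S$, choose $i\in\{2,3,4,6\}$ so that $S_i$ agrees with $S$ on $\{2,3\}$. Then
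\[
\mathbb{P}(S_1=\varnothing,\ S_i=S)=\prod_{\substack{5\leq p\leq y\\p\in S}}\frac1p\prod_{\substack{5\leq p\leq y\\p\notin S}}\left(1-\frac2p\right)\gg V\mu(S),
\]
since $1-2/p=(1-1/p)^2(1-(p-1)^{-2})$. Consequently,
\begin{equation}
\sum_S\mu(S)\xi_S\ll\eta/V=o(1).\label{bool}
\end{equation}

Let $\mathcal{F}$ be the family of short types with $\theta_S\leq1/4$. By (\ref{pair}), it has no three pairwise disjoint members. If $\theta_S>1/4$, then $1-\theta_S\leq3\xi_S$. Hence, by (\ref{short2}) and (\ref{bool}), only $o(n)$ members of $A$ have type outside $\mathcal{F}$. Let $\delta$ be given by Lemma \ref{near} for $r=2$. Lemma \ref{stab}, with $\varepsilon=\delta/35$, shows that $|A\triangle E_2|\leq\delta n$. Now Lemma \ref{near} provides a $K_3(1,\ell,\ell)$ with
\[
\ell\geq n2^{-L+\sqrt L/2}\geq\ell_0,
\]
because $\kappa<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
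Let $\mathcal{F}$ be the family of short types with $\theta_S\leq1-\varepsilon/2$. By (\ref{short2}), at most $\varepsilon n$ members of $A$ have type outside $\mathcal{F}$. If \emph{(b)} fails, then Lemma \ref{stab} yields pairwise disjoint $S_0,\ldots,S_r\in\mathcal{F}$.

Define $u$ by $\Phi(u)=1-\varepsilon/5$, and let
\[
B_{S_i}=\{b\in A\cap N_{S_i}:\omega^*(b)\leq L+u\sqrt L\}.
\]
By Lemma \ref{types}, $|B_{S_i}|\geq\varepsilon|N_{S_i}|/4$. Apply Lemma \ref{split} to the $r+1$ families $\{S_i\}$, with equal probabilities. By (\ref{short1}), all parts have size at least $ne^{-7\ln^2L}(r+1)^{-L-u\sqrt L}$, which gives \emph{(a)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For a large constant $C=C(r)$, Lemma \ref{EK} shows that more than $|E_r|$ integers $a\in[n]$ have $\omega(a)\geq L-C\sqrt L$. Lemma \ref{upper} with $k=r$ gives the upper bound.

For the lower bound, let $|A|>|E_r|$, and take $\delta$ from Lemma \ref{near}. By that lemma, we may assume that $|A\triangle E_r|>\delta n$. Set $\varepsilon=\delta/(7p_{r+1})$, and take $u$, $S_0,\ldots,S_r$ and the sets $B_{S_i}$ from the preceding proof. The type $S_0$ is present, so some $a\in A\cap N_{S_0}$ satisfies (\ref{apex}). For $1\leq i\leq r$, the set $B_{S_i}\cap N_{S_i,a}$ has at least $\varepsilon|N_{S_i}|/5$ members, all coprime to $a$. Apply Lemma \ref{split} to these $r$ sets, with $\tau_i=1/r$. The resulting parts have size at least $ne^{-7\ln^2L}r^{-L-u\sqrt L}$, and together with $a$ they span the required graph.
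\end{proof}

\subsubsection*{Concluding remark}

For $r\geq3$ we have not determined the factor $e^{O(\sqrt{\ln\ln n})}$ in Theorem \ref{th2}. Case 1 above depends on scattering \emph{all} small primes among two sets, and the prime $2$ cannot be scattered among three. It would be interesting to know whether
\[
\frac{1}{\sqrt{\ln\ln n}}\,\ln\frac{\ell_r(n)(\ln n)^{\ln r}}{n}
\]
converges for every $r$, and to find the limit. For $r=2$ it is $\kappa\ln2$.

\end{document}
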